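# A Short Proof of the Deterministic Better-than-3/2 Approximation for Metric TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karlin, Klein and Oveis Gharan proved that a derandomized max entropy algorithm for metric TSP finds a tour of cost at most $3/2-\epsilon$ times the subtour LP value, for some $\epsilon>10^{-36}$. Their proof is spread over three papers. We give a short proof of the whole theorem, with $\epsilon=10^{-32}$. It assumes no result of those papers and does not use the polygon representation of near minimum cuts.

## 1 Introduction

An instance of metric TSP consists of $n\ge3$ cities and symmetric distances $c\ge 0$ that obey the triangle inequality. We seek a cheapest Hamiltonian cycle. The algorithm of Christofides and Serdyukov [Chr76, Ser78] adds to a spanning tree a cheapest matching of its odd vertices. Wolsey [Wol80] showed that its cost is at most $3/2$ times the value of the subtour LP:

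$$\min\ c(x)\quad\text{s.t.}\quad x(\delta(v))=2\ \text{ for all cities }v,\quad x(\delta(S))\ge2\ \text{ for all proper }S\neq\emptyset,\quad x\ge0.\tag{1}$$

The max entropy algorithm [OSS11] draws the tree at random, with marginals $x$. Karlin, Klein and Oveis Gharan showed that it beats $3/2$ in expectation [KKO21], that it does so relative to (1) [KKO22], and that it can be derandomized [KKO23]. Each of these papers builds on the constructions of the previous ones. Gurvits, Klein and Leake [GKL24] shortened several of the probability estimates and raised $\epsilon$ above $10^{-34}$. A textbook treatment of the randomized algorithm appears in [TV24].

We prove the main theorem of [KKO23] directly.

**Theorem 1.1.** *Given a rational feasible solution $x$ of (1), a derandomized max entropy algorithm finds, in deterministic polynomial time, a tour of cost at most $(\frac32-10^{-32})\,c(x)$.*

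### 1.1 High level proof overview

The vector $x/2$ pays for the matching of every tree $T$. We perturb it by two random slack vectors, $s$ and $s^*$. The vector $s$ has negative expectation and takes care of a laminar hierarchy of near minimum cuts. The vector $s^*$ has negligible expectation and takes care of the other near minimum cuts. Both are sums of functions of a few edge counts, so the method of conditional expectations applies.

This plan is due to Karlin, Klein and Oveis Gharan. From [KKO21] we take the hierarchy, the two reduction rates, bad edges, the $A,B,C$ partition, the reduction events and the two flow constructions. The role of $s^*$ and the transfer from good to bad edges come from [KKO22]. The derandomization is that of [KKO23].

**Key contributions.** The proof becomes short for three reasons.

1. *No polygons.* We assign to each edge the intersection of the near minimum cuts that contain both its ends. These sets give $s^*$ and the hierarchy by elementary uncrossing. They replace the polygon representation [Ben95, BG08], the theory of inside atoms in [KKO22], and the separate slack vector for cuts crossed on one side. (The recent laminar reduction in [KOY26] also uses polygons.)
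2. *One probability estimate.* Capacity bounds were applied to this problem in [GKL24], under hypotheses on expectations that can fail for edges of weight near $1/2$. We prove a capacity bound without such hypotheses in a few lines. It handles all edges together and leaves a single obstruction, which we call *locking*.
3. *Linear accounting.* Each reduction pays for its own repairs. The expected increases are then bounded by two short lemmas.

**Structure of the paper.** Section 2 recalls standard facts, and Section 3 gives the probabilistic tools. Section 4 studies the edges between two near minimum cuts. Section 5 reduces Theorem 1.1 to the construction of $s^*$ and $s$, which is done in Sections 6 and 7.

## 2 Preliminaries

### 2.1 Notation

Fix the constants

$$\eta=10^{-17},\qquad p=5\cdot10^{-9},\qquad \gamma=10^{-4},\qquad \tau=0.57 .$$

Every constant hidden in $O(\eta)$ is below $10^4$, so these terms are far smaller than the rounding in our numerical estimates.

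Replace one city by two nonadjacent copies $u_0,v_0$, each receiving half the weight of every incident edge. This preserves $c(x)$. Let $G=(V,E)$ be the resulting support graph and let $W=V\setminus\{u_0,v_0\}$. A *cut* is a nonempty set $S\subseteq W$. These sets represent all cuts of the original graph. Two cuts *cross* if they intersect and neither contains the other.

We write $E(S)$ for the edges inside $S$, and $E(S,S')$ for the edges between disjoint sets. For a spanning tree $T$, the *count* of $F\subseteq E$ is $F_T=|F\cap T|$. A cut $S$ is *odd* or *even* according to the parity of $\delta(S)_T$. It *is a tree* if $E(S)_T=|S|-1$.

The *excess* of $S$ is $\operatorname{ex}(S)=x(\delta(S))-2\ge0$, so that $x(E(S))=|S|-1-\operatorname{ex}(S)/2$. We call $S$ *near tight* if $\operatorname{ex}(S)\le4\eta$. The cuts of excess at most $2\eta$ can be listed in deterministic polynomial time [NNI97].

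We use uncrossing without comment. If $S$ and $S'$ intersect, their union and intersection have excess at most $\operatorname{ex}(S)+\operatorname{ex}(S')$. If they cross, so do their differences. For cuts $S\subsetneq K$, put $\partial_KS=\delta(S)\cap\delta(K)$. Counting edges gives

$$x(E(S,K\setminus S))=1+\tfrac12\big(\operatorname{ex}(S)+\operatorname{ex}(K\setminus S)-\operatorname{ex}(K)\big),\tag{2}$$

$$x(\partial_KS)=1+\tfrac12\big(\operatorname{ex}(S)+\operatorname{ex}(K)-\operatorname{ex}(K\setminus S)\big).\tag{3}$$

### 2.2 Polyhedral background

The constraints of (1) give $x(E)=|V|-1$ and $x(E(U))\le|U|-1$ for all nonempty $U\subseteq V$. Hence $x$ lies in the spanning tree polytope of $G$ [Edm70].

To turn a spanning tree $T$ of $G$ into a tour, identify $u_0$ with $v_0$, add a cheapest matching of the odd vertices, and shortcut. The description of the join polyhedron gives the following bound.

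**Proposition 2.1** ([EJ73]). *If $y\in\mathbb R^E_{\ge0}$ and $y(\delta(S))\ge1$ for every odd cut $S$, this tour costs at most $c(T)+c(y)$.*

### 2.3 The max entropy distribution

A distribution on the spanning trees of a multigraph is *$\lambda$-uniform* if the probability of $T$ is proportional to $\prod_{e\in T}\lambda_e$. By [AGMOS10], we can compute in deterministic polynomial time positive rational weights $\lambda$ whose distribution $\mu$ satisfies $\mathbb P[e\in T]\le(1+10^{-40}/n)x_e$ for all $e$.

Probabilities refer to $\mu$ unless stated otherwise. Since the marginals sum to $x(E)$, we have $|\mathbb E F_T-x(F)|\le\eta$ for all $F$. In particular,

$$\mathbb P[S\text{ is not a tree}]\le |S|-1-\mathbb E\,E(S)_T\le \operatorname{ex}(S)/2+\eta.\tag{4}$$

**Fact 2.2** ([FM92, BBL09]). *Every $\lambda$-uniform distribution has the following properties.*

- *(a) The polynomial $\mathbb E\prod_{e\in T}z_e$ is real stable. Every count is distributed as a sum of independent Bernoulli variables. Counts of disjoint sets have nonpositive covariance.*
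- *(b) Deleting edges stochastically increases the set of other edges in $T$. Contracting edges stochastically decreases it.*

We use three standard consequences.

*Deletion.* Conditioning on $F_T=0$ gives a $\lambda$-uniform distribution. The other marginals rise by a total of $\mathbb EF_T$, so no expected count changes by more than this.

*Conditioning on a tree.* Given that $S$ is a tree, $T\cap E(S)$ and $T\setminus E(S)$ are independent $\lambda$-uniform trees of $G[S]$ and $G/S$. This is again a $\lambda$-uniform distribution, as one sees by gluing the two graphs at a vertex. Marginals in $E(S)$ rise and the others fall, so no expected count changes by more than $|S|-1-\mathbb E\,E(S)_T$. By (4), conditioning up to three disjoint or nested near tight cuts to be trees changes all probabilities and expected counts by $O(\eta)$.

*Exchange coupling.* Let $g$ be a class of parallel edges with $0<\mathbb P[g_T=1]<1$. The trees $T^0$ and $T^1$, conditioned on $g_T=0$ and $g_T=1$, can be coupled so that $T^1=T^0+e-h$. Here $e\in g$, and $h\notin g$ lies on the path of $T^0$ between the ends of $g$.

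## 3 Computing and bounding probabilities

### 3.1 Computing expectations

Call a function of $T$ *explicit* if we can write it down in polynomial time as a sum of terms, each a rational-valued function of at most eight counts. The next lemma is a variant of an observation in [KKO23].

**Lemma 3.1.** *Given an explicit function $\Phi$, we can find in deterministic polynomial time a spanning tree $T$ with $\Phi(T)\le\mathbb E\Phi$.*

*Proof.* For edge sets $F_1,\dots,F_8$, give each edge $e$ the weight $\lambda_e\prod_{i:e\in F_i}z_i$. The total weight of all spanning trees is a polynomial of degree at most $n$ in each $z_i$. Its normalized coefficients form the joint distribution of the eight counts. The matrix tree theorem evaluates this polynomial, so interpolation recovers it exactly.

The same works after contracting and deleting edges. We can therefore decide the edges one at a time, each time making a choice of positive probability that does not increase the conditional expectation of $\Phi$. ∎

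### 3.2 Lower bounds

For an integer random variable $D$, define $\operatorname{cap}(D)=\inf_{r>0}\mathbb E\,r^D$. Note that $\operatorname{cap}(-D)=\operatorname{cap}(D)$.

**Lemma 3.2.** *Let $N$ be a sum of independent Bernoulli variables with mean $m$, and let $k\ge1$ be an integer.*

- *(a) If $N\ge1$ always and $|m-2|\le0.006$, then $\mathbb P[N\text{ odd}]\le0.569$.*
- *(b) If $N\ge1$ always and $m=2-t$ with $0\le t\le1$, each parity has probability at least $t(1-t)$.*
- *(c) $\mathbb E(N-k+1)^+\le(1+m)\,\mathbb P[N\ge k]$.*
- *(d) $\operatorname{cap}(N-k)\ge1-|m-k|$. If $m\le k$, then also $\operatorname{cap}(N-k)\ge\mathbb P[N\ge k]$.*

*Proof.* In (a) and (b), one summand is identically $1$. Let $p_i$ be the means of the others.

(a) We have $2\,\mathbb P[N\text{ odd}]-1=\prod(1-2p_i)$. If no $p_i$ exceeds $1/2$, this is at most $e^{-1.988}<0.138$. If one does, it is at most $0$. If two do, it is at most $0.012^2$. Three cannot.

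(b) By the union bound, $\mathbb P[N=1]\ge t$ and $\mathbb P[N=2]\ge\sum_ip_it=(1-t)t$.

(c) Reveal the summands until the $k$-th success. The remaining ones have total mean at most $m$.

(d) The function $\log\mathbb E\,r^N$ is concave in the Bernoulli means. For fixed $m$, it is therefore minimized when at most one mean is fractional. In that case $\mathbb E\,r^{N-k}\ge\mathbb P[N=k]\ge1-|m-k|$. The second bound is clear for $r\ge1$. For $r<1$, Jensen's inequality gives $\mathbb E\,r^{N-k}\ge1$. ∎

We need Gurvits' inequality ([Gur09]; see [GKL24, Section 3] for this form). If $q$ is real stable with nonnegative coefficients, then the coefficient of $z^k=\prod z_i^{k_i}$ in $q$ is at least

$$\prod_i\frac{k_i^{k_i}e^{-k_i}}{k_i!}\cdot\inf_{z>0}\frac{q(z)}{z^k}.$$

**Lemma 3.3.** *Let $N_1,\dots,N_\ell$ be counts of disjoint sets in a $\lambda$-uniform tree, and let $k_i\in\{1,2\}$. Put $D_I=\sum_{i\in I}(N_i-k_i)$. Suppose that $\operatorname{cap}(D_I)\ge\kappa>0$ for all $I$, and $\operatorname{cap}(D_{\{i\}})\ge\alpha$ for all $i$. Then*

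$$\mathbb P[N_i=k_i\text{ for all }i]\ \ge\ \alpha\,\kappa^{\ell-1}\prod_ik_ie^{-k_i}.$$

*Proof.* Write $D_i=N_i-k_i$. The polynomial $\mathbb E\prod z_i^{N_i}$ is real stable, so it suffices to show that $\mathbb E\prod z_i^{D_i}\ge\alpha\kappa^{\ell-1}$ for all $z>0$.

Put $z_0=1$ and $D_0=-\sum_{i\ge1}D_i$. Since $|T|$ is fixed, $D_0$ is the count of all remaining edges, up to an additive constant. Sort $z_0,\dots,z_\ell$ in decreasing order, and let $I_j$ index the first $j$ of them. Summation by parts gives $t_1,\dots,t_\ell\ge0$ with

$$\log\mathbb E\prod_i z_i^{D_i}=f(t):=\log\mathbb E\exp\Big(\sum_{j=1}^\ell t_jD_{I_j}\Big).$$

For $j<j'$, the derivative $\partial_j\partial_{j'}f$ is the covariance of $D_{I_j}$ and $D_{I_{j'}}$ under a reweighted distribution, which is still $\lambda$-uniform. The complement of $I_{j'}$ is disjoint from $I_j$, and its $D$-value is $-D_{I_{j'}}$. So this covariance is nonnegative by Fact 2.2(a). As $f(0)=0$, it follows that

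$$f(t)\ge\sum_jf(t_j\mathbf e_j)\ge\sum_j\log\operatorname{cap}(D_{I_j}).$$

Each of these capacities is at least $\kappa$, as we see by complementing $I_j$ if it contains $0$. Finally, $I_1$ and the complement of $I_\ell$ are distinct singletons. One of them is not $\{0\}$, and its capacity is at least $\alpha$. ∎

## 4 Edge bundles and the degree cut case

In this section $a,b,b'$ are disjoint near tight cuts. We call $g=E(a,b)$ and $g'=E(a,b')$ *bundles*.

A *partition at $a$* is a partition $\delta(a)=A\cup B\cup C$ with $x(A),x(B)\ge1-\gamma$. The *2-2 event* of $g$ is that $a$ and $b$ are trees and $\delta(a)_T=\delta(b)_T=2$. The *2-1-1 event* of $g$ at $a$ requires in addition that $A_T=B_T=1$. Accordingly, we set the targets $k_A=k_B=1$ and $k_{A\cup B}=k_{\delta(a)}=2$.

**Definition 4.1.** The bundle $g$ is *locked to* $Y\in\{\delta(a),A,B\}$ if

$$0.499\le x(g)\le0.501,\qquad x(g\cap Y)\ge0.494,\qquad \mathbb P\big[\big((Y\cup\delta(b))\setminus g\big)_T=k_Y+1\big]\ge0.99 .$$

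It is *bad* if it is locked to $\delta(a)$, and *good* otherwise. Being bad is symmetric in $a$ and $b$.

**Lemma 4.2.** *If $g$ is good, its 2-2 event has probability at least $p$. If moreover $g$ is locked to neither $A$ nor $B$, its 2-1-1 event has probability at least $p$.*

*Proof.* We prove both claims together. For the first, take $\delta(a)$ as the only *part*, and let $C=\emptyset$. For the second, the parts are $A$ and $B$. Let $Y$ range over nonempty unions of parts, and put $\sigma=0.00021$.

Condition on $a$ and $b$ being trees and on $C_T=0$. The means of $Y_T$, $\delta(b)_T$ and $g_T$ are then within $\sigma$ of $k_Y$, $2$ and $x(g)$.

Next, condition on $g_T=1$ (that is, on $a\cup b$ being a tree) if $x(g)>0.501$, and on $g_T=0$ otherwise. Call the result $\nu$. All these conditions hold together with probability at least $0.49$. The last one changes each expected count by at most $0.501+\sigma$, and by at most $0.499+\sigma$ if $x(g)\notin[0.499,0.501]$.

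Apply Lemma 3.3 under $\nu$ to the parts and to $J=\delta(b)\setminus g$, whose target is $2-g_T$. By Lemma 3.2(d), the capacity for $J$ alone or $Y$ alone is at least $0.49$. If the capacity for every $Y\cup J$ is at least $10^{-3}$, our event has probability at least

$$0.49\cdot0.49\cdot10^{-6}\cdot2e^{-4}>p.$$

This is the case when $x(g)\notin[0.499,0.501]$, because then the mean for $Y\cup J$ is within $0.998+4\sigma<0.999$ of its target.

Suppose then that $x(g)\in[0.499,0.501]$ and that the capacity for some $Y\cup J$ is below $10^{-3}$. We show that $g$ is locked. Put $F=(Y\cup\delta(b))\setminus g$ and $k=k_Y+2$.

Deleting $g$ raises the mean of $F_T$ by at most the mean of $g_T$, so $\mathbb E_\nu F_T\le k+2\sigma$. Lemma 3.2(d) now forces $\mathbb E_\nu F_T\le k$ and $\mathbb P_\nu[F_T\ge k]<10^{-3}$. Deleting $C\cup g$ stochastically increases $F_T$. Hence $\mathbb P[F_T\ge k]\le10^{-3}+O(\eta)$ under $\mu$.

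As $x(F)\le x(\delta(a\cup b))<3.003$, Lemma 3.2(c) gives $\mathbb E(F_T-k+1)^+\le0.0041$. On the other hand,

$$\mathbb EF_T\ge x(Y)+x(\delta(b))-x(g)-x(g\cap Y)-\eta\ge k-\sigma-0.501-x(g\cap Y).$$

Comparing these bounds gives $x(g\cap Y)\ge0.499-\sigma-0.0041>0.494$. Since $x(g\cap Y)\le0.501$, it also gives $\mathbb E(k-1-F_T)^+\le\sigma+0.002+0.0041$. Therefore $\mathbb P[F_T\ne k-1]<0.008$.

If $Y\in\{\delta(a),A,B\}$, this says that $g$ is locked to $Y$. If $Y=A\cup B$, then $g$ is locked to $\delta(a)$, because $\mathbb P[C_T>0]\le\sigma$. Either conclusion contradicts the hypothesis. ∎

The next lemma collects what we need about locked bundles. The path argument in (a) is adapted from [KKO21].

**Lemma 4.3.**

- *(a) The bundles $g$ and $g'$ are not locked to the same set $Y$.*
- *(b) If $g$ is locked to $A$ and $g'$ to $B$, then with probability at least $p$ the cuts $a,b,b'$ are all trees and all even.*
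- *(c) Let $g$ be bad and let $S\supseteq a\cup b$ be near tight. Then $x(\partial_Sa)\le0.512$. Moreover, if $g\subseteq F\subseteq\delta(a)$, each parity of $F_T$ has probability at most $0.512$.*

*Proof.* We use the following observation about the exchange coupling for a locked bundle. Both conditioning events have probability at least $0.499-O(\eta)$. So a count that takes one value with probability $0.99-O(\eta)$ differs between $T^0$ and $T^1$ with probability at most $0.021$.

(a) Suppose they are. Condition $a,b,b'$ to be trees and contract them. Put $F=(Y\cup\delta(b))\setminus g$ and $F'=(Y\cup\delta(b'))\setminus g'$. Let $T^1=T^0+e-h$ be the exchange coupling for $g'$.

Since $x(g'\setminus Y)\le0.007$, we have $\mathbb P[e\notin Y]\le0.015$. So with probability at least $0.94$, we have $e\in F\setminus F'$ while the counts of $F$ and $F'$ are unchanged. In that case $h\in F\setminus F'$, and as $h\notin g'$, this means $h\in\delta(b)\setminus g$. The $a$–$b'$ path of $T^0$ then passes through $b$, and $g_{T^0}=g_{T^1}$.

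It follows that $\mathbb P[g_T=0\mid g'_T=0]\ge\mathbb P[g_T=0]-0.06$, so $\mathbb P[g_T=g'_T=0]>0.2$. It also follows that

$$\mathbb P[g'_T=0\text{ and the }a\text{–}b'\text{ path avoids }b]\le0.06,$$

and likewise with the two bundles exchanged. Hence in some tree the $a$–$b'$ path passes through $b$ and the $a$–$b$ path passes through $b'$. This is impossible.

(b) By locking, $A_T+\delta(b)_T$ is even except with probability $0.01+0.007+\eta$. The same holds for $B_T+\delta(b')_T$. Thus $\delta(a)_T+\delta(b)_T+\delta(b')_T$ is even with probability at least $0.96$.

Let $N$ be the number of even cuts among the three. Then $\mathbb P[N=2]\le0.04$, and Lemma 3.2(a) gives

$$3\cdot0.431\le\mathbb EN\le1+\mathbb P[N=2]+2\,\mathbb P[N=3].$$

So $\mathbb P[N=3]>0.12$, and (4) finishes the proof.

(c) Condition $a,b,S$ to be trees and take the exchange coupling for $g$. With probability at least $0.979$, the count of $\delta(a\cup b)$ is unchanged. Then $h\notin\delta(a)$, so $F_{T^1}=F_{T^0}+1$. Each parity of $F_T$ therefore has probability at most $0.501\cdot1.021+O(\eta)<0.512$.

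Now take $F=E(a,S\setminus a)$. Its count is always at least $1$, so $x(F)\ge1+0.499\cdot0.979-O(\eta)$. This gives $x(\partial_Sa)\le0.512$. ∎

These lemmas already explain the *degree cut case*, where only $W$ and the singletons have excess at most $\eta$. There we can lower a good edge whenever both its ends are even, which happens with probability at least $p$. Each vertex meets at most one bad bundle, so part of this gain can be passed to the other edges. In general, lowering a bundle also affects cuts inside its two ends, and those cuts must be repaired.

## 5 General Case

**Definition 5.1.** A *hierarchy* is a laminar family $\mathcal H$ of near tight cuts that contains $W$ and all its singletons. Each nonsingleton member has one of two types.

- A *degree cut* has at least three children.
- A *cycle cut* has children $a_1,\dots,a_k$, with $k\ge2$, ordered so that every union of consecutive children is near tight. Its *splits* are the pairs $P=a_1\cup\dots\cup a_i$ and $Q=a_{i+1}\cup\dots\cup a_k$, for $1\le i<k$.

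A cut is *protected* if it is a child of a degree cut or a side of a split of a cycle cut.

**Lemma 5.2.** *We can construct in polynomial time a hierarchy and a random vector $s^*\ge0$ with explicit coordinates such that:*

- *$s^*(\delta(S))\ge1-2\eta$ for every odd unprotected cut $S$ with $\operatorname{ex}(S)\le\eta$;*
- *$\mathbb Es^*_e\le46\eta\,x_e$ for all $e$.*

**Lemma 5.3.** *Given a hierarchy, there is a random vector $s\ge-x$ with explicit coordinates such that:*

- *$s(\delta(S))\ge0$ for every odd protected cut $S$;*
- *$\mathbb Es_e\le-10^{-14}x_e$ for all $e$.*

> **Algorithm.**
> 1. Compute the distribution $\mu$ of Section 2.3.
> 2. Construct $s^*$ and $s$, and put $y=\frac12x+\frac\eta5(s+3s^*)$.
> 3. Find a tree $T$ by applying Lemma 3.1 to $\Phi=c(T)+c(y)$.
> 4. Identify $u_0$ with $v_0$, add a cheapest matching of the odd vertices, and shortcut.

*Proof of Theorem 1.1.* We have $y\ge(\frac12-\frac\eta5)x\ge0$. Let $S$ be an odd cut. If $\operatorname{ex}(S)>\eta$, then $y(\delta(S))\ge(\frac12-\frac\eta5)(2+\eta)\ge1$.

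Otherwise $(s+3s^*)(\delta(S))\ge0$. For protected $S$ this follows from Lemma 5.3. For unprotected $S$ it follows from $3(1-2\eta)\ge2+\eta$. So again $y(\delta(S))\ge1$.

By Proposition 2.1, the tour costs at most

$$\Phi(T)\le\mathbb E\Phi\le\Big(\frac32+10^{-40}-\frac\eta5\big(10^{-14}-138\eta\big)\Big)c(x)\le\Big(\frac32-10^{-32}\Big)c(x).\qquad∎$$

## 6 Construction of $s^*$

### 6.1 Hulls

The first lemma rests on a three-set inequality familiar from the study of near minimum cuts (compare [HW96, BG08]).

**Lemma 6.1.** *Consider a family of cuts of excess at most $2\eta$ with a common vertex. Its union is the union of at most two members, and its intersection is the intersection of at most two members.*

*Proof.* Suppose a minimal subfamily with the same union contains three distinct cuts $S_1,S_2,S_3$. Classify the vertices by their membership in these cuts. The four classes $111,100,010,001$ are nonempty, and any two of these patterns differ in two places. So each edge leaves at least as many of the three cuts as of the four classes. This gives $8\le6+6\eta$, a contradiction.

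For the intersection, use the classes $000,011,101,110$. ∎

For $e\in E(W)$, let $M(e)$ be the intersection of all cuts of excess at most $2\eta$ that contain both ends of $e$. By Lemma 6.1, $M(e)$ is near tight. If $e'\in E(M(e))$, then $M(e')\subseteq M(e)$.

Let $S\ne W$ have excess at most $\eta$. A *hull* of $S$ is an inclusion-minimal set $M$ among the sets $M(e)$ with $e\in\delta(S)\cap E(W)$. Its *core* is $\delta(S)\cap E(M)$.

By minimality, $M(e)=M$ for every edge $e$ of the core. Thus distinct hulls have disjoint cores. By (2), each core has weight at least $1-2\eta$. Hence $S$ has one hull or two, and we call it *one-sided* or *two-sided* accordingly.

### 6.2 Two-sided cuts

Let $S$ be two-sided. Each core has weight at most $1+3\eta$. The set $R(S)$ of edges of $\delta(S)$ in neither core has weight at most $5\eta$. For each hull $M$ of $S$, call the pair $\pi=(M,M\cap S)$ a *port* of $S$. A port determines its core $C_\pi$. Different cuts may share a port.

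**Lemma 6.2.** *Each edge lies in the cores of at most two ports.*

*Proof.* Let $e=uv$ lie in cores of both $S$ and $S'$, with $u\in S\cap S'$. Both hulls equal $M=M(e)$.

Suppose $M\cap S'\not\subseteq S$. The cut $M\cap S'$ has excess at most $5\eta$, so by (2) it contains both ends of an edge $e'\in\delta(S)$. This edge is in the core of $S$. Hence $M=M(e')\subseteq S'$, which contradicts $v\notin S'$.

By symmetry, $M\cap S=M\cap S'$. So there is at most one port for each end of $e$. ∎

Fix a port $\pi$, and let $U=U_\pi$ be the union of the two-sided cuts with this port. Then $C_\pi\subseteq\delta(U)$, and $\operatorname{ex}(U)\le2\eta$ by Lemma 6.1. Let $X_\pi$ be the union of the sets $R(S)\cap\delta(U)$ over these cuts $S$.

We claim that $x(X_\pi)\le12\eta$. The cut $S=U$, if it occurs, contributes at most $5\eta$. Any other $S$ contributes a subset of $\partial_US\setminus C_\pi$, which has weight at most $3.5\eta$ by (3). By Lemma 6.1, the union of these other cuts is the union of at most two of them. So two of the sets $\partial_US$ cover all the others, and the claim follows.

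Say that $\pi$ *fails* if $(C_\pi)_T\ne1$ or $(X_\pi)_T>0$. The core contains a tree edge whenever the hull is a tree. So by (4),

$$\mathbb P[(C_\pi)_T\ne1]\le\mathbb E(C_\pi)_T-1+2\,\mathbb P[(C_\pi)_T=0]\le10\eta .$$

Thus $\pi$ fails with probability at most $23\eta$.

**Lemma 6.3.** *If neither port $\pi,\pi'$ of a two-sided cut $S$ fails, then $\delta(S)_T=2$.*

*Proof.* The cut $K=U_\pi\cap U_{\pi'}$ is near tight and contains $S$. All edges of both cores leave $K$. Hence $x(E(S,K\setminus S))\le5\eta$, and (2) forces $K=S$.

Every edge of $\delta(S)$ therefore leaves $U_\pi$ or $U_{\pi'}$. So $R(S)\subseteq X_\pi\cup X_{\pi'}$, and $T\cap\delta(S)$ consists of one edge from each core. ∎

For $e\in E(W)$, let $s^*_e$ be $x_e$ times the number of failed ports whose core contains $e$. For $e\in\delta(W)$, let $s^*_e=x_e\,\mathbf 1[\delta(W)_T\ne2]$. Since $\delta(W)_T\ge2$ always, the last event has probability at most $\eta$.

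The vector $s^*$ is explicit and satisfies $\mathbb Es^*_e\le46\eta\,x_e$. Moreover, $s^*(\delta(S))\ge1-2\eta$ whenever $S$ is odd and is either two-sided or equal to $W$. To prove Lemma 5.2, it remains to protect the one-sided cuts.

### 6.3 One-sided cuts

Let $\mathcal O$ be the family of one-sided cuts, and let $M_S$ be the hull of $S\in\mathcal O$. We use the following property:

$$\text{if }\operatorname{ex}(K)\le2\eta,\ \ K\cap S\ne\emptyset\ \text{ and }\ K\not\subseteq S,\quad\text{then } M_S\subseteq K.\tag{5}$$

Indeed, by (2) such a cut $K$ contains both ends of an edge $e\in\delta(S)$, and $M_S\subseteq M(e)\subseteq K$.

**Step 1: crossing cuts determine their union.** Let $S',S''\in\mathcal O$ both cross $S\in\mathcal O$. Both contain $M_S$, so $K=S''\setminus S$ meets $S'$. If $K\not\subseteq S'$, then (5) puts $M_{S'}$ inside both $K$ and $S$, which are disjoint. Hence $K\subseteq S'$, and by symmetry $S\cup S'=S\cup S''$.

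Denote this union by $Z(S)$. Both $Z(S)$ and $Z(S)\setminus S$ have excess at most $2\eta$.

**Step 2: a laminar family.** Let $Z=S\cup S'$ for crossing $S,S'\in\mathcal O$, and let $Y$ be a cut crossing neither. If $Y$ contains one of $S,S'$, it contains both. Otherwise $Y$ is inside or disjoint from each. So $Y$ contains $Z$, avoids $Z$, or lies in one of $S$ and $Z\setminus S$.

A member of $\mathcal O$ that does cross $S$ or $S'$ lies in $Z$, by Step 1. Hence $Z$ crosses no member of $\mathcal O$.

Let $\mathcal L$ consist of $W$, the singletons, the sets $Z(S)$, and the members of $\mathcal O$ that cross no other member. No member of $\mathcal L$ crosses a member of $\mathcal O$. By the observation about $Y$, the family $\mathcal L$ is laminar.

**Step 3: ordering the splits.** Fix $Z$ and consider the pairs $\{S,Z\setminus S\}$ with $Z(S)=Z$. By (3), each side of a pair carries weight at least $1-\eta$ of $\delta(Z)$. So no three sides are pairwise disjoint.

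Also, two pairs cannot divide $Z$ into four nonempty parts. Each part would have excess at most $4\eta$ and would send weight at least $1-\eta$ to each of two other parts, by (2). This would leave $x(\delta(Z))\le24\eta$.

Choose an inclusion-minimal side $P_1$. By the last paragraph, every pair has a side $P_i\supseteq P_1$. Write $Q_i=Z\setminus P_i$. If $P_i$ and $P_j$ were incomparable, then $Q_i\cap Q_j$ would be empty, and $P_1,Q_i,Q_j$ would be pairwise disjoint. We may therefore number the pairs so that $P_1\subsetneq\dots\subsetneq P_{k-1}$.

Put $P_k=Q_0=Z$ and $a_i=P_i\cap Q_{i-1}$. Every union of consecutive sets $a_i$ has the form $P_j\cap Q_i$ and is thus near tight. By Step 2, each member of $\mathcal L$ strictly inside $Z$ lies in some $a_i$.

**Step 4: the hierarchy.** Add the sets $a_i$ to $\mathcal L$, for every $Z$. The resulting family $\mathcal H$ is laminar, and the children of $Z$ are its sets $a_i$. The cycle cuts are the sets $Z$ and all other members with exactly two children. The remaining nonsingleton members are the degree cuts.

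A member of $\mathcal O$ that crosses another one is a side of a split, so it is protected. Any other $S\in\mathcal O$ belongs to $\mathcal H$. It is protected unless it is a child $a_i$ of some $Z$ with $1<i<k$. But then (5) would give $M_S\subseteq P_i\cap Q_{i-1}=S$, which is impossible.

All these objects are computed directly from the list of cuts of excess at most $2\eta$. This proves Lemma 5.2. ∎

## 7 Construction of $s$

### 7.1 Edge classification and partitions

Each edge of $E(W)$ joins two children of a unique member of $\mathcal H$, called its *level*. It is a *bottom* edge if its level is a cycle cut, and a *top* edge otherwise. The top edges form bundles $E(a,b)$ between siblings. Edges in bad bundles or in $\delta(W)$ are *bad*. All other edges are *good*.

Let $K\in\mathcal H$. A member $X\subsetneq K$ of $\mathcal H$ is *heavy in $K$* if $x(\partial_KX)\ge1-\gamma$. There are no three disjoint heavy cuts, and by (3) no child of $K$ contains two disjoint ones. So the heavy cuts form at most two chains, lying in different children.

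If $K$ has a heavy cut, we define a partition at $K$ as follows.

- With two chains, $A$ and $B$ are the sets $\partial_KX$ for the smallest member $X$ of each chain.
- With one chain, $A=\partial_KX$ for its smallest member $X$, and $B=\delta(K)\setminus\partial_KX'$ for its largest member $X'$. By (3), $x(B)\ge1-O(\eta)$.

In both cases, for every heavy $X$, the set $\partial_KX$ contains one of $A,B$ and is disjoint from the other.

### 7.2 Reductions

A *move* is a pair $(\omega,r)$. Here $r\in\mathbb R^E_{\ge0}$ is a fixed vector, and $\omega(T)\in[0,1]$ satisfies $\mathbb E\omega=p$. The move subtracts $\omega(T)\,r$ from the slack vector. We write $\mathbb P_\omega$ for the distribution $\omega(T)\mu(T)/p$.

**Top moves.** For each child $a$ of a degree cut and each good bundle $g$ from $a$ to a sibling, create a move with $r=\frac\tau2x$ on $g$ and $r=0$ elsewhere. Put $\omega=p\,\mathbf 1_H/\mathbb P[H]$. Here $H$ is the 2-1-1 event of $g$ at $a$, provided $a$ has a partition and $g$ is locked to neither $A$ nor $B$. Otherwise $H$ is the 2-2 event.

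There is one exception. If one good bundle at $a$ is locked to $A$ and another to $B$, merge their two moves at $a$. The merged move has $r=\frac\tau2x$ on both bundles, and $H$ is the event of Lemma 4.3(b).

Lemmas 4.2 and 4.3 show that these moves are well defined. Each good top edge belongs to exactly two moves, one for each end of its bundle. The *anchors* of a top move are the two or three siblings involved.

**Bottom moves.** Each cycle cut $Z$ has one move, with *anchor* $Z$. It has $r=x$ on the edges of level $Z$ and $r=0$ elsewhere. Its function $\omega$ is given by the next lemma. Let $L=\partial_Za_1$ and $R=\partial_Za_k$. Both have weight $1+O(\eta)$, so the rest of $\delta(Z)$ has weight $O(\eta)$.

**Lemma 7.1.** *There is a function $\omega\in[0,1]$ with $\mathbb E\omega=p$, depending only on $T\cap\delta(Z)$ and on whether $Z$ is a tree, with the following properties under $\mathbb P_\omega$.*

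- *The cut $Z$ is a tree, and $T\cap\delta(Z)$ consists of one edge of $L$ and one edge of $R$.*
- *If $F\subseteq L$ or $F\subseteq R$, then $|\mathbb P_\omega[F_T=1]-x(F)|\le0.0051$.*

*Proof.* For $e\in L$ and $f\in R$, let $H_{ef}$ be the event that $Z$ is a tree and $T\cap\delta(Z)=\{e,f\}$. Build a network with an arc of capacity $x_e$ from the source to $e$, an arc of capacity $\mathbb P[H_{ef}]/(2p)$ from $e$ to $f$, and an arc of capacity $x_f$ from $f$ to the sink.

We claim that there is a flow $\varphi$ of value $0.995$. A source–sink cut is given by sets $L'\subseteq L$ and $R'\subseteq R$. Its capacity is

$$d+\frac1{2p}\sum_{e\in L',\,f\in R'}\mathbb P[H_{ef}],\qquad\text{where } d=x(L\setminus L')+x(R\setminus R').$$

Suppose $d<0.995$. Condition on $Z$ being a tree and on $T$ avoiding $\delta(Z)\setminus(L'\cup R')$. This has probability at least $0.0049$. Afterwards, the expected counts of $L'$, $R'$ and $L'\cup R'$ are within $d+O(\eta)$ of $1$, $1$ and $2$. By Lemmas 3.2(d) and 3.3, the sum above is at least $0.0049^3e^{-2}>2p$. This proves the claim.

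Put $\omega=p\,\varphi_{ef}/(0.995\,\mathbb P[H_{ef}])$ on $H_{ef}$, and $\omega=0$ outside these events. Then $\omega\le1$, $\mathbb E\omega=p$ and $\mathbb P_\omega[H_{ef}]=\varphi_{ef}/0.995$. The flow through $F$ lies between $x(F)-0.005-O(\eta)$ and $x(F)$, which gives the last property. ∎

Let $K$ be an anchor of a move. Under $\mathbb P_\omega$, the cut $K$ is even and is a tree. Given that $K$ is a tree, $\omega$ does not depend on $T\cap E(K)$. So under $\mathbb P_\omega$, the set $T\cap E(K)$ is a $\lambda$-uniform tree of $G[K]$, independent of the rest of $T$.

For a near tight cut $X\subsetneq K$, the count $\delta(X)_T$ is therefore a sum of two independent terms. One is the *outer count* $(\partial_KX)_T$. The other is the *inner count* $E(X,K\setminus X)_T$. The inner count is a Bernoulli sum, is at least $1$, and has mean $2-x(\partial_KX)+O(\eta)$.

**Lemma 7.2.** *In this situation, let $m=x(\partial_KX)$. The following hold under $\mathbb P_\omega$.*

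- *(a) The inner count is $1$ with probability at least $m-O(\eta)$.*
- *(b) If $\gamma\le m\le1-\gamma$, then $X$ is odd with probability at most $1-0.99\gamma$.*
- *(c) For a bottom move, if $X$ lies in a child of $K$, then $X$ is odd with probability at most $0.569<\tau$.*
- *(d) For a bottom move, if $X$ is a child of $K$ or a side of a split of $K$, then $X$ is odd with probability $O(\eta)$.*

*Proof.* Part (a) is Markov's inequality, and (b) follows from Lemma 3.2(b).

In (c), the set $\partial_KX$ meets at most one of $L$ and $R$. So the outer count is a Bernoulli variable with mean within $0.0051+O(\eta)$ of $m$. Now apply Lemma 3.2(a).

In (d), a side of a split has outer count $1$ and $m=1+O(\eta)$, so (a) applies. Every child is such a side or the difference of two nested ones. ∎

### 7.3 Increases

A *group* $\mathcal X$ is either $\{a\}$, for a child $a$ of a degree cut, or a split $\{P,Q\}$ of a cycle cut. Its *demand* is

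$$\Delta_{\mathcal X}(T)=\sum_{(\omega,r)}\omega(T)\,\max_{X\in\mathcal X}\ r(\delta(X))\,\mathbf 1[X\text{ is odd}].$$

We will add a total of $\Delta_{\mathcal X}$ to edges that leave every cut of $\mathcal X$. This cancels all reductions on the odd cuts of $\mathcal X$.

The *load* of a move on $\mathcal X$ is the expectation of the above maximum under $\mathbb P_\omega$. Thus $\mathbb E\Delta_{\mathcal X}$ is $p$ times the total load.

#### 7.3.1 Increases for bottom edges

**Lemma 7.3.** *The total load on a split $\{P,Q\}$ of a cycle cut $Z$ is at most $1.753\tau+O(\eta)$.*

*Proof.* The move of $Z$ itself has load $O(\eta)$, by Lemma 7.2(d). Any other move with positive load acts at the level of a proper ancestor of $Z$, and it satisfies $r(\delta(P))+r(\delta(Q))=r(\delta(Z))$. In particular, we may assume $Z\ne W$.

Give such a move a *budget* of $r(\delta(Z))$ if it is a top move, and $\tau\,r(\delta(Z))$ if it is a bottom move. By Lemma 7.2(c), no load exceeds its budget. The budgets sum to $\tau$ times the weight of the good edges in $\delta(Z)$, which is at most $2\tau+O(\eta)$. It suffices to save $0.247\tau-O(\eta)$ at the level of the parent $K$ of $Z$.

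*Case 1: $K$ is a degree cut.* The first and last children of $Z$ are heavy in $Z$. So $Z$ has a partition with $A\subseteq\delta(P)$ and $B\subseteq\delta(Q)$, up to naming.

If there is a merged move at $Z$, then it has $r(\delta(P)),r(\delta(Q))\ge0.494\,\tau/2$. Its load is at most the larger of these two numbers, so it saves $0.247\tau$.

Otherwise, by Lemma 4.3(a), at most one good bundle at $Z$ is locked to $A$ or $B$. By (2), the other bundles at $Z$ have total weight at least $0.498$. Each such bundle $g$ is bad or has a 2-1-1 move at $Z$. A bad bundle saves $\tau x(g)$. Under a 2-1-1 move, both $P$ and $Q$ have outer count $1$, so they are even with probability $1-O(\eta)$ by Lemma 7.2(a). This saves $\frac\tau2x(g)(1-O(\eta))$. The total saving is at least $0.249\tau-O(\eta)$.

*Case 2: $K$ is a cycle cut.* For the move of $K$, put $\alpha=r(\delta(P))$ and $\beta=r(\delta(Q))$, and assume $\alpha\ge\beta$. By Lemma 7.2(d), $Z$ is even with probability $1-O(\eta)$, and then $P$ and $Q$ have the same parity. So the load is at most $\alpha\,\mathbb P_\omega[Q\text{ odd}]+O(\eta)$, while the budget is $\tau(\alpha+\beta)$.

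If $\beta\ge1/4$, Lemma 7.2(c) shows that we save $\tau/4-O(\eta)$.

If $\beta<1/4$, then $x(\partial_KQ)=1-\beta+O(\eta)>0.7$. So $Z$ is the first or last child of $K$, and $\alpha+\beta=1+O(\eta)$. By Lemmas 7.2(a) and 7.1, the inner and outer counts of $Q$ are both $1$ with probability at least $1-2\beta-0.006$. The load is then at most $2\beta(1-\beta)+0.007<0.39$. The budget is $\tau+O(\eta)$, so we save more than $\tau/4$. ∎

For the split between $a_i$ and $a_{i+1}$, spread the demand over $E(a_i,a_{i+1})$ in proportion to $x$. These edge sets are disjoint, and each has weight at least $1-2\eta$. Since $1.753\tau=0.99921$, a bottom edge $e$ has expected increase at most $0.9993\,p\,x_e$. Its expected reduction is $p\,x_e$.

#### 7.3.2 Increases for top edges

Let $a$ be a child of a degree cut $S$. Put $u_a=x(\partial_Sa)\le1+O(\eta)$, and write the total load on $\{a\}$ as $\tau d_a$.

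**Lemma 7.4.**

- *(a) Always $d_a\le u_a$.*
- *(b) If $a$ has a bad bundle to a sibling, then $d_a\le0.47$.*
- *(c) If $u_a\ge1/3$, then $d_a\le u_a-3\cdot10^{-5}$.*

*Proof.* A move at level $S$ that reduces $\delta(a)$ has $a$ as an anchor, so its load is zero. Hence

$$\tau d_a=\sum_{e\in\partial_Sa}\ell_e,\qquad\text{where }\ \ell_e=\sum_{(\omega,r)}r_e\,\mathbb P_\omega[a\text{ odd}].$$

We have $\ell_e=0$ for bad edges and $\ell_e\le\tau x_e$ for top edges. By Lemma 7.2(c), $\ell_e\le0.569x_e\le0.999\tau x_e$ for bottom edges. This proves (a).

(b) Every move in the sum has an anchor $K\supseteq S$, and $E(a,K\setminus a)$ contains the bad bundle. By Lemma 4.3(c), each parity of the inner count has probability at most $0.513$. By independence, the same holds for $\delta(a)_T$. Since $u_a\le0.512$, we get $\tau d_a\le0.513\cdot0.512<0.47\tau$.

(c) Let $S=K_1\subsetneq\dots\subsetneq K_h=W$ be the ancestors of $a$. Put $F_i=\partial_{K_i}a$, $F_{h+1}=\emptyset$ and $m_i=x(F_i)$. The sets $E_i=F_i\setminus F_{i+1}$ partition $\partial_Sa$. For $i<h$, the edges of $E_i$ join $K_i$ to its siblings. Let $j$ be the first index with $m_j<1-\gamma$.

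Suppose $m_j\ge1/3$. The sets $E_i$ with $\gamma\le m_i<1-\gamma$ then have total weight at least $1/3-\gamma$. All their edges satisfy $\ell_e\le(1-0.99\gamma)\tau x_e$. For top edges, this is Lemma 7.2(b) with anchor $K_i$. Hence $u_a-d_a\ge0.99\gamma(1/3-\gamma)>3\cdot10^{-5}$.

Suppose instead that $m_j<1/3$. Then $j\ge2$, the cut $a$ is heavy in $K=K_{j-1}$, and $x(E_{j-1})>0.66$. If $K=W$ or the parent of $K$ is a cycle cut, the bounds used for (a) finish the proof.

Otherwise, consider the partition at $K$, where we may assume that $\partial_Ka$ contains $A$ and avoids $B$. At most one bundle at $K$ is locked to $A$, and it has weight at most $0.501$. At most one is locked to $B$, and it contains weight at most $0.007$ of $E_{j-1}$. So edges of $E_{j-1}$ of total weight at least $0.15$ are bad or have a 2-1-1 move at $K$.

Under such a move, the outer count of $a$ is $1$. By Lemma 7.2(a), $a$ is then odd with probability at most $\gamma+O(\eta)$. These edges therefore have $\ell_e\le0.51\tau x_e$, and $u_a-d_a>0.07$. ∎

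### 7.4 Matching

**Lemma 7.5.** *For each degree cut $S$, we can compute numbers $f(a,e)\ge0$, for children $a$ and good edges $e\in\delta(a)$ of level $S$, such that*

$$\sum_ef(a,e)=d_a\qquad\text{and}\qquad\sum_af(a,e)\le(1-2\cdot10^{-5})\,x_e.$$

*Proof.* Let $w(\mathcal U)$ be the weight of the good edges of level $S$ that touch a nonempty set $\mathcal U$ of children. By the max-flow min-cut theorem, it suffices to check that

$$\sum_{a\in\mathcal U}d_a\le(1-2\cdot10^{-5})\,w(\mathcal U).$$

By Lemma 4.3(a), each child meets at most one bad bundle.

First let $\mathcal U$ be a proper subset of the children, with union $U$. The edges of level $S$ that touch it have weight

$$x(E(S))-x(E(S\setminus U))-\sum_{a\in\mathcal U}x(E(a))\ge|\mathcal U|-2\eta.$$

So, up to this $2\eta$, a child in $\mathcal U$ contributes at least $0.499$ to $w(\mathcal U)$ if it meets a bad bundle, and $1$ otherwise. By Lemma 7.4, its value $d_a$ is at most $0.47$ or $1-3\cdot10^{-5}+O(\eta)$, respectively. This suffices.

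Now let $\mathcal U$ consist of all $k\ge3$ children, with $j\le k/2$ bad bundles among them. The same count gives $w(\mathcal U)\ge k-1-0.501j-2\eta$. Also $\sum d_a\le\sum u_a=2+O(\eta)$. We have $w(\mathcal U)>2.4$ except in three cases.

- If $(k,j)=(3,0)$, at least two children have $u_a\ge1/3$. So $\sum d_a\le2-6\cdot10^{-5}+O(\eta)$, while $w(\mathcal U)\ge2-2\eta$.
- If $(k,j)=(3,1)$, then $w(\mathcal U)\ge1.499-2\eta$. All this weight touches the child outside the bad bundle, which therefore has $u_a\le0.502$. So $\sum d_a\le2\cdot0.47+0.502<1.45$.
- If $(k,j)=(4,2)$, then $\sum d_a\le4\cdot0.47=1.88$, while $w(\mathcal U)>1.99$. ∎

For each child $a$ with $d_a>0$, add $\Delta_{\{a\}}\,f(a,e)/d_a$ to the edge $e$. If $d_a=0$, the demand is identically zero. A good top edge $e$ then has expected increase at most $(1-2\cdot10^{-5})\tau p\,x_e$. Its expected reduction is $\tau p\,x_e$.

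### 7.5 Proof of Lemma 5.3

Let $s'$ be the sum of all increases minus $\sum_{(\omega,r)}\omega\,r$. By construction, $s'\ge-x$, and $s'(\delta(X))\ge0$ for every odd protected cut $X$. The vector $s'$ vanishes on bad edges. On good edges,

$$\mathbb Es'_e\le-\min\{0.0007,\ 2\cdot10^{-5}\tau\}\,p\,x_e\le-5\cdot10^{-14}x_e.$$

Define

$$s_e=\begin{cases}s'_e+4\cdot10^{-14}x_e&\text{if }e\text{ is good},\\[2pt]-10^{-14}x_e&\text{if }e\text{ is bad}.\end{cases}$$

Then $s\ge-x$, and $\mathbb Es_e\le-10^{-14}x_e$ for every edge.

Let $X$ be protected. By (2), the edges of $\delta(X)$ at the level that protects $X$ have weight at least $1-2\eta$. They include at most one bad bundle. So $\delta(X)$ has good weight at least $0.498$ and bad weight at most $1.503<4\cdot0.498$. Hence $s(\delta(X))\ge s'(\delta(X))$, which is nonnegative when $X$ is odd.

Finally, $s$ is explicit. There are polynomially many moves and groups. For a top move, $\omega$ depends on at most six counts. For a bottom move, it is a sum over pairs $e,f$ of functions of three counts. A demand involves at most two further counts. All coefficients come from probabilities computed as in Lemma 3.1 and from maximum flows.

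This proves Lemma 5.3 and completes the proof of Theorem 1.1. ∎
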